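\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Partial averaging with random time nodes: A positive path integral series that converges factorially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial averaging path integral with $n$ equally spaced time nodes has an error of order $1/n^2$ for sufficiently smooth potentials, and its known refinements also converge algebraically. We show that the same short-time approximation yields factorial convergence if the times of the nodes are integrated over and each node is weighted by half the squared gradient of the averaged action. First, we prove that the resulting series has nonnegative, symmetric terms and sums to the exact density matrix for every Kato-class potential with finite Gaussian transform. Second, we bound the error made by keeping at most $n$ nodes. It is $\mathcal{O}(C^n/(3n)!)$ for Lipschitz potentials, $\mathcal{O}(C^n/(2n)!)$ for bounded measurable ones, and $\mathcal{O}(C^n/n!)$ for many-body Coulomb systems with charges of both signs, with or without a confining potential. The Lipschitz and Coulomb rates are sharp, and the best constant $C$ is found in the Lipschitz case. Finally, we prove that with equally spaced nodes the error for Coulomb systems is exactly of order $1/n^{3/2}$, and we evaluate the convergence constant in closed form.
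\end{abstract}
\maketitle

\section{Introduction}

The work of Feynman \cite{Fey48} and Kac \cite{Kac51} turned the equilibrium statistical mechanics of quantum particles into a problem about Brownian motion. With $\hbar=1$ and mass-weighted coordinates, the Hamiltonian is $H=-\frac12\Delta+V$ on $\R^d$, and the kernel of $e^{-tH}$ is
\begin{equation}
\label{eq:FK}
\rho(x,z;t)=p_t(z-x)\,\E^t_{x,z}\,e^{-A_t},\qquad A_s=\int_0^s V(X_r)\,\ud r .
\end{equation}
Here $p_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/2t}$ is the free particle kernel. The symbol $\E^t_{x,z}$ denotes the average over the Brownian bridge $X_s$ that leaves $x$ at time $0$ and reaches $z$ at time $t$. The density matrix at inverse temperature $\beta$ is $\rho(x,x';\beta)$, and its trace is the partition function $Z(\beta)$. A path integral method replaces Eq.~(\ref{eq:FK}) by integrals over finitely many path variables. One wants the integrands to be nonnegative, so that they can be sampled, and the error to fall quickly with the number $n$ of variables per degree of freedom.

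The partial averaging (PA) method of Doll, Coalson, and Freeman \cite{Dol85} averages the action $A_t$ over the fluctuations that are not retained. It converges for all Kato-class potentials with finite Gaussian transform, attractive Coulomb potentials included \cite{Pre03a}. Predescu and Doll \cite{PD03} showed that, for $n=2^k-1$, its L\'evy-Ciesielski form is a discrete path integral (PA-DPI) with $n$ equally spaced nodes. For potentials with a square integrable gradient, they derived the law
\begin{equation}
\label{eq:PD}
\rho(x,x';\beta)-\rho_n^{PA}(x,x';\beta)\approx\frac{\beta^2}{24(n+1)^2}\int_0^\beta\left\langle x\left|e^{-sH}|\nabla V|^2e^{-(\beta-s)H}\right|x'\right\rangle\ud s .
\end{equation}
They noted that the constant is infinite for Coulomb potentials, and left the rate in that case undetermined.

Higher orders have since been reached for smoother potentials. Partial averaging in the Wiener-Fourier basis gives $1/n^3$ when $V$ has two Sobolev derivatives \cite{PDF03}. Predescu \cite{Pre04} constructed a fourth order method that uses only values of $V$, matching the order of the factorizations that use its gradient \cite{Tak84,Chi97}, and he speculated that exponential convergence might be attainable. Any fixed order can be obtained from expansions in high derivatives of $V$, through effective actions \cite{Bog05} or through higher cumulants \cite{Kun10}. All these rates are algebraic, and none of these analyses covers the Coulomb singularity. For charged particles one uses the Kelbg potential \cite{Kel63,Fil04} or the exact pair action \cite{Cep95,Boh23}, and a time-step error remains.

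A second family of methods has no time step. If $V$ is bounded, the Dyson series in powers of $\sup V-V$ has nonnegative terms and an error $\mathcal{O}(C^n/n!)$. This series underlies the Poisson estimators \cite{Wag88,Fea08}. If $V$ is not bounded from above, as happens with a repulsive Coulomb pair or a trap, positivity is recovered by enclosing pieces of the path in regions where a bound on $V$ is available \cite{Kal74,Fea08}. Ceperley \cite{Cep83} proposed instead to iterate the integral equation generated by a trial density matrix. This is the parametrix method of Levi \cite{Fri64,Bal15}, and its kernel has no definite sign in general.

In this paper we apply that iteration to the partial averaging approximation, for which the kernel is a square. We call the result the random-node (RN) method. In Section~II we prove that it converges to $\rho$ on the entire class of potentials of Ref.~\onlinecite{Pre03a}. In Section~III we prove that the convergence is faster than any exponential for every potential of the global Kato class, to which a trap may be added. We also obtain the factorial rates stated in the abstract, with matching lower bounds in the Lipschitz and Coulomb cases. To our knowledge, this is the first approximation with nonnegative integrands for which even exponential convergence in the number of path variables is proved for general Coulomb systems. In Section~IV we return to equally spaced nodes and find the law that replaces Eq.~(\ref{eq:PD}) for such systems.

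\section{The random-node representation of the Feynman-Kac formula}

\subsection{The partial averaging short-time approximation.}

The Gaussian transform of a function $f$ is $\overline f_v(y)=\int p_v(y'-y)f(y')\,\ud y'$. The Kato class $\mathcal K_d$ consists of the functions for which $\sup_y\int_0^t\overline{|f|}_s(y)\,\ud s\to0$ as $t\to0$. We call a potential $V$ \emph{admissible} if its negative part is in $\mathcal K_d$, if the restriction of its positive part to each bounded set is in $\mathcal K_d$, and if $\overline{|V|}_v(y)$ is finite for all $y$ and all $v>0$. These are the potentials of Refs.~\onlinecite{Pre03a} and \onlinecite{PD03}. Every member of $\mathcal K_d$ is admissible.

We use the following standard facts \cite{Sim82,Bro00}. For admissible $V$, the kernel (\ref{eq:FK}) is finite, strictly positive, symmetric, and jointly continuous for $t>0$. It obeys the semigroup law at every point, and
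\begin{equation}
\label{eq:mass}
\sup_{z\in\R^d,\ t\le\beta}\int\rho(x,z;t)\,\ud x<\infty .
\end{equation}
We also have, for all finite $l$ and $t$,
\begin{equation}
\label{eq:loc}
\sup_{|y|\le l}\int_0^t\overline{|V|}_s(y)\,\ud s<\infty .
\end{equation}
To see this, split $V$ at the sphere of radius $2l+1$. The inner part is in $\mathcal K_d$. For $y'$ outside the sphere and $s\le t$, one has $p_s(y'-y)\le Ce^{-|y'|^2/16t}$, which is integrable against $|V|$. Throughout the paper, $C$ and $c_1$ denote positive constants that may change from line to line. They may depend on $V$ and $\beta$, but never on the number of nodes.

The averaged action and the partial averaging short-time approximation are
\begin{equation}
\label{eq:aP}
a(x,z;t)=\E^t_{x,z}A_t=t\int_0^1\overline V_{tu(1-u)}[x+(z-x)u]\,\ud u,\qquad
P(x,z;t)=p_t(z-x)\,e^{-a(x,z;t)} .
\end{equation}
The kernel $P$ is symmetric, and $P\le\rho$ by Jensen's inequality. The PA-DPI approximation $\rho_n^{PA}$ is the product of $n+1$ operators with kernel $P[x,z;\beta/(n+1)]$. The only other quantity we need is the gradient of $a$ in its first argument,
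\begin{equation}
\label{eq:G}
G(x,z;t)=t\int_0^1(1-u)\,\nabla\overline V_{tu(1-u)}[x+(z-x)u]\,\ud u .
\end{equation}
The gradient acts on a Gaussian transform, so $V$ need not be differentiable. Appendix~A shows that $a$ is finite everywhere and that, for each $z$, the integral (\ref{eq:G}) converges absolutely for almost all $(x,t)$. We set $G=0$ where it does not.

Our main example is a \emph{Coulomb system}. This is a finite set of particles in $\R^3$, possibly in the field of fixed nuclei at distinct positions, with the potential
\begin{equation}
\label{eq:coul}
U=\sum_\alpha\frac{q_\alpha}{|\br_\alpha|}.
\end{equation}
The index $\alpha$ runs over the interacting pairs, of which there is at least one. The vector $\br_\alpha$ is the separation of the pair, $q_\alpha\ne0$ is the product of its charges, and $\mu_\alpha$ is its reduced mass. The Gaussian transform is explicit:
\begin{equation}
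\label{eq:erf}
\overline U_v=\sum_\alpha\frac{q_\alpha}{|\br_\alpha|}\,\mathrm{erf}\left(|\br_\alpha|\sqrt{\frac{\mu_\alpha}{2v}}\right).
\end{equation}
In this case $a/t$ is the off-diagonal Kelbg potential \cite{Kel63,Fil04}, and PA-DPI is the method of Kole and De~Raedt \cite{Kol01}.

\subsection{An integral equation with a nonnegative kernel.}

For smooth $V$, the averaged action solves the linear equation $\partial_ta+t^{-1}(x-z)\cdot\nabla_xa-\frac12\Delta_xa=V(x)$. If $P$ is substituted in the Bloch equation, only the term quadratic in $a$ survives. Thus $(\partial_t+H)P=-K$, where
\begin{equation}
\label{eq:K}
K(x,z;t)=\tfrac12\,|G(x,z;t)|^2\,P(x,z;t)\ge0 .
\end{equation}
In the language of Ref.~\onlinecite{Cep95}, $-\frac12|G|^2$ is the residual energy of the cumulant action, and we claim no novelty for this formal calculation. We take Eq.~(\ref{eq:K}) as the definition of $K$ for all admissible potentials. The following lemma, proved in Appendix~A, replaces the differential equation when $V$ is singular. We denote by $\mathcal F_s$ the usual filtration of the bridge.

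\begin{lemma}
Let $V$ be admissible. Under $\E^t_{x,z}$, the martingale
\[
M_s=\E^t_{x,z}[A_t|\mathcal F_s]=A_s+a(X_s,z;t-s)
\]
has a continuous version on $[0,t]$. Its quadratic variation is $\langle M\rangle_s=\int_0^s|G(X_r,z;t-r)|^2\,\ud r$.
\end{lemma}

By It\^o's formula, $e^{-M_s}-\frac12\int_0^se^{-M_r}\ud\langle M\rangle_r$ is a local martingale. At any stopping time $\tau\le t$, Jensen's inequality bounds $e^{-M_\tau}$ by $\E^t_{x,z}[e^{-A_t}|\mathcal F_\tau]$. The variables $e^{-M_\tau}$ are therefore uniformly integrable. It follows by localization that the increasing part is integrable and that the local martingale is a true one. Consequently, for a stopping time $\tau$ with values in $[0,t]\cup\{\infty\}$,
\begin{equation}
\label{eq:stop}
\E^t_{x,z}\left[e^{-A_t};\tau\le t\right]=\E^t_{x,z}\left[e^{-M_\tau};\tau\le t\right]
+\frac12\int_0^t\E^t_{x,z}\left[e^{-M_s}|G(X_s,z;t-s)|^2;\tau\le s\right]\ud s .
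\end{equation}

For two nonnegative kernels, define the space-time composition
\[
(F_1*F_2)(x,z;t)=\int_0^t\ud s\int_{\R^d}\ud w\;F_1(x,w;s)\,F_2(w,z;t-s).
\]
It is associative by Tonelli's theorem, and we write $K^{*m}$ for its powers. The variable $X_s$ has the density $p_s(w-x)p_{t-s}(z-w)/p_t(z-x)$. Given $X_s=w$, the path on $[0,s]$ is a bridge from $x$ to $w$. Hence Eq.~(\ref{eq:stop}) with $\tau=0$, multiplied by $p_t(z-x)$, reads
\begin{equation}
\label{eq:int}
\rho=P+\rho*K .
\end{equation}
This identity holds at every point $(x,z;t)$.

\subsection{Convergence of the series.}

Let us iterate Eq.~(\ref{eq:int}). With $T_k=P*K^{*k}$ and $R_m=\rho*K^{*m}$, we have $R_0=\rho$ and $R_m=T_m+R_{m+1}$. We define the RN approximation of order $n$ by
\begin{equation}
\label{eq:RN}
\rho_n^{RN}=\sum_{k=0}^nT_k,\qquad\text{so that}\qquad\rho-\rho_n^{RN}=R_{n+1}\ge0 .
\end{equation}
Its trace is denoted by $Z_n^{RN}$. Written out, with $(x_0,s_0)=(x,0)$ and $(x_{k+1},s_{k+1})=(x',\beta)$, the general term is
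\begin{align}
\label{eq:Tk}
T_k(x,x';\beta)={}&\int_{0<s_1<\cdots<s_k<\beta}\ud s_1\cdots\ud s_k\int\ud x_1\cdots\ud x_k\;\prod_{j=0}^kP(x_j,x_{j+1};s_{j+1}-s_j)\nonumber\\
&\times\prod_{j=1}^k\tfrac12\,|G(x_j,x_{j+1};s_{j+1}-s_j)|^2 .
\end{align}
The first product is the PA-DPI integrand for unequal time slices. The second gives one nonnegative weight to each node. Relative to PA-DPI, a node costs one more scalar variable and one evaluation of $G$.

\begin{theorem}
Let $V$ be admissible. Each $T_k(x,x';\beta)$ is nonnegative and symmetric in $x$ and $x'$. For all $x$, $x'$, and $\beta>0$,
\[
\rho(x,x';\beta)=\sum_{k=0}^\infty T_k(x,x';\beta).
\]
In particular, $\rho_n^{RN}$ increases to $\rho$ and $Z_n^{RN}$ increases to $Z$.
\end{theorem}

\emph{Proof.} Let $K^\dagger(x,z;t)=K(z,x;t)$. Transposing Eq.~(\ref{eq:int}) gives $K^\dagger*\rho=\rho-P=\rho*K$. By induction, $\rho*K^{*m}=(K^\dagger)^{*m}*\rho$, and the right-hand side is the transpose of the left. So $R_m$ is symmetric, and so is $T_m=R_m-R_{m+1}$.

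The sequence $R_m$ decreases to a symmetric kernel $R_\infty$. By dominated convergence, $R_\infty=R_\infty*K$. We must show that $R_\infty=0$. Let $\tau_l$ be the first time at which $|X_s|\ge l$, and put
\[
\Lambda_l(x,z;t)=p_t(z-x)\,\E^t_{x,z}\left[e^{-A_t};\tau_l\le t\right].
\]
Take $\tau=\tau_l$ in Eq.~(\ref{eq:stop}) and drop the first term on the right. This gives $\Lambda_l*K\le\Lambda_l$.

Write $[F](z;t)=\int F(x,z;t)\,\ud x$. For $|z|\le l$ and $t\le\beta$, Jensen's inequality and Eq.~(\ref{eq:loc}) give
\[
[P](z;t)\ge\exp\left\{-\int_0^\beta\overline{|V|}_s(z)\,\ud s\right\}\ge c_1,
\]
where $c_1$ depends on $l$. The function $[\rho-\Lambda_l]$ is bounded by Eq.~(\ref{eq:mass}), and it vanishes for $|z|\ge l$. Thus there is a constant $C_l$ such that $[\rho]\le[\Lambda_l]+C_l[P]$ for all $z$ and all $t\le\beta$. Composing on the right with $K^{*m}$, we obtain
\[
[R_m]\le[\Lambda_l]+C_l[T_m].
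\]
The last term tends to zero as $m\to\infty$, because $\sum_m[T_m]\le[\rho]<\infty$. Hence $[R_\infty]\le[\Lambda_l]$ for every $l$. Brownian paths are bounded, so $[\Lambda_l]\to0$ as $l\to\infty$ by dominated convergence. Therefore $[R_\infty]=0$.

By symmetry, for each $x$ and $s$, the function $R_\infty(x,w;s)$ vanishes for almost all $w$. The equation $R_\infty=R_\infty*K$ then shows that $R_\infty$ vanishes everywhere. The assertion about $Z$ follows by monotone convergence. $\quad\Box$

The harmonic oscillator $V(x)=\omega^2x^2/2$ provides a simple check. Here
\[
a(x,z;t)=\frac{\omega^2t}{6}\left(x^2+xz+z^2+\frac t2\right),\qquad G(x,z;t)=\frac{\omega^2t}{6}(2x+z).
\]
To lowest order in $\omega$,
\[
\frac{T_1(0,0;\beta)}{p_\beta(0)}=\frac{\omega^4}{18}\int_0^\beta(\beta-s)^2\,s\left(1-\frac s\beta\right)\ud s=\frac{(\omega\beta)^4}{360}.
\]
The exact ratio is $(\omega\beta/\sinh\omega\beta)^{1/2}=\exp[-(\omega\beta)^2/12+(\omega\beta)^4/360-\cdots]$. The kernel $P$ accounts for the first term in the exponent and $T_1$ for the second.

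\section{Rates of convergence of the random-node method}

\subsection{From the short-time error to the truncation error.}

In a Trotter product, the relative errors of the slices add. In the series (\ref{eq:RN}) they are convolved, as the next lemma shows. Related bounds on a perturbation series in terms of its first term are given in Ref.~\onlinecite{Bog12}.

\begin{lemma}
Let $\tilde\rho$ be the density matrix of an admissible potential. Let $\phi$ be nondecreasing and absolutely continuous, with $\phi(0)=0$. Suppose that $(\tilde\rho*K)(x,z;t)\le\phi(t)\tilde\rho(x,z;t)$ for all $x$, $z$, and $t\le\beta$. Then, in the same range,
\[
(\tilde\rho*K^{*m})(x,z;t)\le\phi_m(t)\,\tilde\rho(x,z;t),
\]
where $\phi_1=\phi$ and $\phi_{m+1}(t)=\int_0^t\phi_m'(r)\phi(t-r)\,\ud r$. For $\phi(t)=ct^\kappa$, one has
\begin{equation}
\label{eq:phim}
\phi_m(t)=\frac{[c\,\Gamma(\kappa+1)\,t^\kappa]^m}{\Gamma(\kappa m+1)} .
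\end{equation}
\end{lemma}

\emph{Proof.} Assume the bound for $m$, and write $\phi_m(s)=\int_0^s\phi_m'(r)\,\ud r$, where $\phi_m'\ge0$. Exchange the two time integrals and use the semigroup law at time $r$:
\begin{align*}
(\tilde\rho*K^{*(m+1)})(x,z;t)&\le\int_0^t\ud r\,\phi_m'(r)\int_r^t\ud s\int\ud w\;\tilde\rho(x,w;s)K(w,z;t-s)\\
&=\int_0^t\ud r\,\phi_m'(r)\int\ud y\;\tilde\rho(x,y;r)\,(\tilde\rho*K)(y,z;t-r).
\end{align*}
By the hypothesis and the semigroup law, the last line is at most $\phi_{m+1}(t)\tilde\rho(x,z;t)$. Equation~(\ref{eq:phim}) follows from Euler's beta integral. $\quad\Box$

We say that $V$ has \emph{local order} $\kappa>0$, with constant $c$, if
\begin{equation}
\label{eq:order}
1-\frac{P(x,z;t)}{\rho(x,z;t)}\le ct^\kappa\qquad\text{for all }x,\ z,\text{ and }t\le\beta .
\end{equation}
By Eq.~(\ref{eq:int}), this is the hypothesis of Lemma~2 for $\tilde\rho=\rho$. We now verify it for two classes of potentials.

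Suppose first that $V$ is bounded from below and has Lipschitz constant $L$. Equation~(\ref{eq:G}) gives $|G(x,z;t)|\le Lt/2$, so that $\langle M\rangle_t\le L^2t^3/12$. The process $\exp(-M_s-\frac12\langle M\rangle_s)$ is a positive local martingale, and hence a supermartingale. Therefore $\rho\le Pe^{L^2t^3/24}$, and Eq.~(\ref{eq:order}) holds with $\kappa=3$ and $c=L^2/24$.

Suppose next that, for some $0<\gamma\le1$,
\begin{equation}
\label{eq:sing}
\sup_y\overline{|V|}_s(y)\le C_Vs^{\gamma-1}\qquad(0<s\le\beta).
\end{equation}
Bounded measurable potentials satisfy this condition with $\gamma=1$. Sums of three dimensional pair potentials $\pm|\br_\alpha|^{-\nu}$ with $0<\nu<2$ satisfy it with $\gamma=1-\nu/2$. For all end points, Eq.~(\ref{eq:aP}) applied to $|V|$ gives
\[
\E^t_{x,z}\int_0^t|V(X_s)|\,\ud s\le\eta(t),\qquad\eta(t)=C_V\frac{\Gamma(\gamma)^2}{\Gamma(2\gamma)}\,t^\gamma .
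\]
We now use Khas'minskii's argument \cite{Kha59}. In the $k$th power of the integral, order the $k$ times and integrate out the latest $k-1$ of them in turn, using the Markov property of the bridge. The result is
\begin{equation}
\label{eq:khas}
\E^t_{x,z}|A_t|^k\le k!\,\eta(t)^{k-1}\,\E^t_{x,z}\int_0^t|V(X_s)|\,\ud s\le k!\,\eta(t)^k .
\end{equation}
If $\eta\le1/2$, it follows that $\E^t_{x,z}e^{-A_t}\le1-a+2\eta^2\le e^{-a}+2\eta^2$. Since also $\E^t_{x,z}e^{-A_t}\ge e^{-\eta}$, we get $1-P/\rho\le2e^{1/2}\eta^2\le4\eta^2$. If $\eta>1/2$, the bound $1-P/\rho\le4\eta^2$ is trivial. So the local order is $\kappa=2\gamma$. The same estimates and the semigroup law give a bound that will be needed later:
\begin{equation}
\label{eq:gauss}
C^{-1}p_t(z-x)\le\rho(x,z;t)\le C\,p_t(z-x)\qquad(t\le\beta).
\end{equation}

For a Coulomb system, put $Q=\sum_\alpha|q_\alpha|\sqrt{\mu_\alpha}$. By Eq.~(\ref{eq:erf}), the condition (\ref{eq:sing}) holds with $\gamma=1/2$ and $C_V=Q\sqrt{2/\pi}$. Hence $\eta(t)=Q\sqrt{2\pi t}$ and $c=8\pi Q^2$. Together with Lemma~2, these estimates prove the following theorem.

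\begin{theorem}
If an admissible potential has local order $\kappa$ with constant $c$, then for all $x$, $x'$, and $n\ge0$,
\begin{equation}
\label{eq:main}
0\le1-\frac{\rho_n^{RN}(x,x';\beta)}{\rho(x,x';\beta)}\le\frac{[c\,\Gamma(\kappa+1)\,\beta^\kappa]^{n+1}}{\Gamma(\kappa(n+1)+1)} .
\end{equation}
This applies with $\kappa=2\gamma$ to all potentials that satisfy Eq.~(\ref{eq:sing}). For a potential that is bounded from below and has Lipschitz constant $L$, and for a Coulomb system, the relative error is at most
\[
\frac{(L^2\beta^3/4)^{n+1}}{(3n+3)!}\qquad\text{and}\qquad\frac{(8\pi Q^2\beta)^{n+1}}{(n+1)!},
\]
respectively.
\end{theorem}

\emph{Observation~1.} The series need not be truncated. By Theorem~1, the numbers $T_k/\rho$ are the probabilities of a random number of nodes $\mathcal N$, which can be sampled along with the nodes themselves. The left-hand side of Eq.~(\ref{eq:main}) is the probability that $\mathcal N>n$.

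\emph{Observation~2.} For Lipschitz potentials and Coulomb systems, where $c$ does not depend on $\beta$, the mean of $\mathcal N$ grows at most linearly with $\beta$. Indeed, Lemma~2 also applies with $\phi(t)=\min(1,ct^\kappa)$. This is the distribution function of a waiting time that is bounded by $c^{-1/\kappa}$ and has mean $c^{-1/\kappa}\kappa/(\kappa+1)$. The mean of $\mathcal N$ equals $\sum_{m\ge1}R_m/\rho$, so it is at most the expected number of renewals $\sum_{m\ge1}\phi_m(\beta)$. By Wald's identity, this does not exceed $(1+1/\kappa)c^{1/\kappa}\beta+1/\kappa$.

\subsection{Confining potentials and the full Kato class.}

We call $W$ a \emph{trap of index} $\theta\in[0,1]$ if it is nonnegative and locally Lipschitz, and if almost everywhere
\begin{equation}
\label{eq:trap}
|\nabla W|\le C(1+W)^{1-\theta}.
\end{equation}
The power $|x|^m$ with $m\ge1$ has index $1/m$, exponential walls have index $0$, and $W=0$ is allowed. A trap grows at most exponentially, so it is admissible. When several potentials occur together, we indicate the potential by an index.

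\begin{theorem}
Let $V=U+W$, where $U\in\mathcal K_d$ and $W$ is a trap of index $\theta$.
\begin{enumerate}
\item For all $x$, $x'$, and $\beta$, the convergence is faster than any exponential:
\[
\lim_{n\to\infty}\left[\rho(x,x';\beta)-\rho_n^{RN}(x,x';\beta)\right]^{1/n}=0 .
\]
\item Suppose that $U$ has local order $\kappa$, and let $\kappa'=\min(\kappa,1+2\theta)$. There is a constant $b$, independent of $x$, $x'$, and $n$, such that
\[
0\le\rho(x,x';\beta)-\rho_n^{RN}(x,x';\beta)\le\frac{b^{n+1}}{\Gamma(\kappa'(n+1)+1)}\,\rho_U(x,x';\beta).
\]
\end{enumerate}
\end{theorem}

\emph{Proof.} By Eqs.~(\ref{eq:G}) and (\ref{eq:trap}) and by Jensen's inequality,
\[
|G_W(x,z;t)|\le C\int_0^t\E^t_{x,z}[1+W(X_s)]^{1-\theta}\,\ud s\le Ct^\theta(t+a_W)^{1-\theta}.
\]
Since $a_W\ge0$, it follows that $|G_W|^2e^{-a_W}\le Ct^{2\theta}$ for $t\le\beta$. Both $a$ and $G$ are linear in the potential. Hence, up to null sets that do not affect the compositions,
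\begin{equation}
\label{eq:KV}
K_V\le\left(|G_U|^2+|G_W|^2\right)e^{-a_W}P_U\le2K_U+Ct^{2\theta}\rho_U .
\end{equation}
Moreover, $\rho_V\le\rho_U$.

We prove the second assertion first. Equations~(\ref{eq:order}) and (\ref{eq:KV}) give
\[
\rho_U*K_V\le\left(2ct^\kappa+Ct^{1+2\theta}\right)\rho_U\le Ct^{\kappa'}\rho_U .
\]
It remains to apply Lemma~2 with $\tilde\rho=\rho_U$.

For the first assertion, we vary the coupling constant. Write Eq.~(\ref{eq:Tk}) for $U$ as $T_k^U=\int e^{-S}\ud\lambda_k$. Here $S$ is the sum of the $k+1$ averaged actions, and the positive measure $\lambda_k$ contains all other factors. For real $g$, the potential $gU$ is admissible and $T_k^{gU}=g^{2k}\int e^{-gS}\ud\lambda_k$. If $g\ge1$, then $e^{-S}\le e^{-gS}+e^{gS}$. Theorem~1 therefore gives
\[
R_k^U=\sum_{j\ge k}T_j^U\le g^{-2k}(\rho_{gU}+\rho_{-gU})\le2g^{-2k}\rho_{-g|U|}.
\]

By Eq.~(\ref{eq:KV}), $R_m^V\le\rho_U*(2K_U+C\rho_U)^{*m}$. Expand the power. There are at most $2^m$ terms in which $C\rho_U$ is chosen exactly $j$ times. Each has the form
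\[
C^j2^{m-j}R^U_{k_0}*\cdots*R^U_{k_j},\qquad k_0+\cdots+k_j=m-j .
\]
The composition of $j+1$ copies of a density matrix is $\beta^j/j!$ times that density matrix. Each such term is thus at most $2(2/g^2)^m(Cg^2\beta)^j\rho_{-g|U|}/j!$. Summing over $j$, we find
\[
R_m^V\le2\left(\frac4{g^2}\right)^me^{Cg^2\beta}\rho_{-g|U|}.
\]
Hence $\limsup_m(R_m^V)^{1/m}\le4/g^2$ for every $g\ge1$. $\quad\Box$

\begin{corollary}
Let $U$ satisfy Eq.~(\ref{eq:sing}). Let $W$ be a trap of index $\theta$ with $W(x)\ge c_1|x|^\epsilon-C$ for some $\epsilon>0$, and put $\kappa'=\min(2\gamma,1+2\theta)$. For $V=U+W$ there is a constant $b$ such that
\[
0\le Z(\beta)-Z_n^{RN}(\beta)\le\frac{b^{n+1}}{\Gamma(\kappa'(n+1)+1)} .
\]
\end{corollary}

\emph{Proof.} We may assume that $\epsilon\le2$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:gauss}) for $2U$ give $\rho(x,x;\beta)\le C(\E^\beta_{x,x}e^{-2A^W_\beta})^{1/2}$. The bridge stays within distance $|x|/2$ of $x$, except with probability at most $Ce^{-c_1|x|^2}$. Consequently $\rho(x,x;\beta)\le Ce^{-c_1|x|^\epsilon}$. The region $|x|>(n+1)^{2/\epsilon}$ thus contributes at most $Ce^{-c_1n^2}$ to $Z-Z_n^{RN}$. In the complementary ball we use Theorem~3, where $\rho_U(x,x;\beta)\le C$. The volume of the ball is a power of $n+1$, and both contributions are absorbed by enlarging $b$. $\quad\Box$

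Consider the three dimensional potentials $r^2/2\pm r^{-\nu}$, which were used in Ref.~\onlinecite{PD03} to mark the limits of Eq.~(\ref{eq:PD}). The $1/n^2$ law requires $\nu<1/2$. For the RN method, the errors of the density matrix and of the partition function are $\mathcal{O}(C^nn^{-(2-\nu)n})$ for every $0<\nu<2$ and for either sign. For a Coulomb system in any trap, the exponent is $\kappa'=1$.

\subsection{Sharpness of the estimates.}

The lower bounds come from paths whose nodes lie in the region where $|G|$ is largest. For a Lipschitz potential this is the neighborhood of a point of steepest slope. For a Coulomb system it is the neighborhood of a collision.

\begin{theorem}
\begin{enumerate}
\item Let $V$ be continuously differentiable and bounded from below, with $0<L=\sup|\nabla V|<\infty$. Then for all $x$, $x'$, and $\beta$,
\[
\lim_{n\to\infty}\left\{(3n)!\left[\rho(x,x';\beta)-\rho_n^{RN}(x,x';\beta)\right]\right\}^{1/n}=\frac{L^2\beta^3}{4}.
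\]
\item For every Coulomb system and every $\beta$, there is $b>0$ such that for all large $n$,
\[
\sup_{x,x'}\left[1-\frac{\rho_n^{RN}(x,x';\beta)}{\rho(x,x';\beta)}\right]\ge\frac{b^{n+1}}{(n+1)!}.
\]
\end{enumerate}
\end{theorem}

\emph{Proof.} In both cases we use $\rho-\rho_n^{RN}\ge T_{n+1}$.

In the first case, Theorem~2 supplies the upper bound. Fix $0<L'<L$ and $0<\epsilon<\beta/4$. Choose a unit vector $e$ and an open ball $\Omega$ such that $e\cdot\nabla V>L'$ on the closure of $\Omega$. As $t\to0$, uniformly on compact sets,
\[
\frac{G(w,z;t)}{t}\longrightarrow G_0(w,z)=\int_0^1(1-u)\nabla V[w+(z-w)u]\,\ud u .
\]
Also, $a\le Ct$ on compact sets. Hence there is $t_0>0$ such that
\begin{equation}
\label{eq:Klow}
K(w,z;t)\ge\frac{L'^2}{4}\,\frac{t^2}{2}\,e^{-Ct}p_t(z-w)\qquad(w,z\in\Omega,\ t\le t_0).
\end{equation}

The last link of the path ends at $x'$ and must be treated separately. The function $F(w)=\int_0^1V[w+(x'-w)u]\,\ud u$ satisfies $\nabla F=G_0(w,x')$ and $F+(w-x')\cdot\nabla F=V$. As $V$ is not constant on $\Omega$, the vector $G_0(w,x')$ cannot vanish throughout $\Omega$. We can therefore choose a closed ball $\Omega'\subset\Omega$ and a closed interval $J\subset(0,\epsilon)$ such that both $K(w,x';t)$ and $P(x,w;t)$ are bounded away from zero on $\Omega'\times J$. Since $T_{n+1}=P*K^{*n}*K$, it suffices to bound $K^{*n}(w,w';\beta')$ from below for $w,w'\in\Omega'$ and $\beta-2\epsilon\le\beta'\le\beta$.

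Restrict all intermediate points to $\Omega$ and all $n$ durations $t_j$ to $(0,t_0]$, and insert Eq.~(\ref{eq:Klow}). The spatial integral of the free kernels is at least the Dirichlet heat kernel of $\Omega$ at $(w,w';\beta')$, which is bounded away from zero. Without the restriction $t_j\le t_0$, the integral of $\prod_j(t_j^2/2)$ over $\sum_jt_j=\beta'$ equals $\beta'^{\,3n-1}/(3n-1)!$. Under this weight, once normalized, each $t_j/\beta'$ has second moment $12/[3n(3n+1)]$. By Markov's inequality, the restriction removes only a fraction $\mathcal{O}(1/n)$ of the integral. Thus, for large $n$,
\[
T_{n+1}(x,x';\beta)\ge c_1\left(\frac{L'^2}{4}\right)^n\frac{(\beta-2\epsilon)^{3n-1}}{(3n-1)!}.
\]
Taking $n$th roots and then letting $L'\to L$ and $\epsilon\to0$ proves the first assertion.

In the second case, place the origin at a configuration where exactly one $\br_\alpha$ vanishes. Let $U_1$ be the potential of this pair and let $U_2=U-U_1$. Denote the corresponding vectors (\ref{eq:G}) by $G_1$ and $G_2$. Because $U_1$ is homogeneous of degree $-1$,
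\[
G_1(\sqrt h\,w,\sqrt h\,z;ht)=G_1(w,z;t).
\]
Each term of Eq.~(\ref{eq:erf}) has a gradient bounded by $C|\br_\alpha|^{-2}$, uniformly in $v$, and its radial derivative has a fixed nonzero sign for $\br_\alpha\neq0$. So $G_1(w,w;t)\ne0$ if $\br_\alpha(w)\ne0$, and $G_1$ is continuous near such points. There is therefore a ball $\Omega$ such that $|G_1|\ge c_1$ on $\Omega\times\Omega\times[1,2]$. For $w,z\in\sqrt h\,\Omega$ and $h\le t\le2h$, the same gradient bound gives $G_2=\mathcal{O}(h)$. Since $|a|\le\eta(\beta)$, we have $K(w,z;t)\ge c_1h^{-d/2}$ on this set when $h$ is small.

Now put $m=n+1$ and $h=\beta/4m$, and take $x=x'\in\sqrt h\,\Omega$. In $T_m$, restrict the nodes to $\sqrt h\,\Omega$ and the durations of the $m$ factors $K$ to $[h,2h]$. The first factor $P$ then has a duration between $\beta/2$ and $\beta$, so it is bounded away from zero. Each node contributes at least $c_1h^{-d/2}\cdot h^{d/2}\cdot h$. Therefore $T_m(x,x;\beta)\ge c_1(c_1/m)^m$. The proof is completed by $\rho(x,x;\beta)\le C$ and $m^{-m}\ge e^{-m}/m!$. $\quad\Box$

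\section{Convergence of the PA-DPI method for Coulomb systems}

Equation~(\ref{eq:int}) is an exact formula for the error of one time slice, so it also determines the behavior of the equally spaced method. In this section $V=U$ is the potential (\ref{eq:coul}) and $h=\beta/(n+1)$. Let $P_h$ be the operator with kernel $P(y,z;h)$, and put $D_h=e^{-hH}-P_h$. Relations between operators are understood pointwise for their kernels.

The kernel of $D_h$ is $(\rho*K)(y,z;h)$. For $t\le h$, Eq.~(\ref{eq:khas}) shows that $\rho$ and $P$ are both equal to $[1+\mathcal{O}(\sqrt h)]p_t$, uniformly in the end points. Let $\sigma_h^2(y,z)$ be the variance of $A_h$ under $\E^h_{y,z}$, which is the mean of $\langle M\rangle_h$. Lemma~1 and Eq.~(\ref{eq:khas}) give
\begin{equation}
\label{eq:D}
D_h(y,z)=\tfrac12\left[1+\mathcal{O}(\sqrt h)\right]p_h(z-y)\,\sigma_h^2(y,z)\le C\sqrt h\;p_h(z-y)\,\E^h_{y,z}\int_0^h|U(X_s)|\,\ud s .
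\end{equation}

For $k\le n+1$, we have the telescoping identity
\begin{equation}
\label{eq:tele}
e^{-khH}-P_h^k=\sum_{j=0}^{k-1}e^{-jhH}D_hP_h^{k-1-j}.
\end{equation}
Since $P_h^i\le e^{-ihH}$, the two outer factors are bounded by free kernels, according to Eq.~(\ref{eq:gauss}). If we insert the upper bound in Eq.~(\ref{eq:D}), the sum over $j$ combines into
\[
C\sqrt h\,p_{kh}(z-y)\,\E^{kh}_{y,z}\int_0^{kh}|U(X_s)|\,\ud s\le C\sqrt h\,\rho(y,z;kh).
\]
Thus $P_h^k=[1+\mathcal{O}(\sqrt h)]e^{-khH}$, uniformly in $k$. We substitute this relation and the equality in Eq.~(\ref{eq:D}) back into Eq.~(\ref{eq:tele}) with $k=n+1$, and obtain
\begin{equation}
\label{eq:sum}
h^{-3/2}\left[\rho(x,x';\beta)-\rho_n^{PA}(x,x';\beta)\right]=\left[1+\mathcal{O}(\sqrt h)\right]\frac h2\sum_{j=0}^nI_h(jh),
\end{equation}
where
\[
I_h(s)=h^{-5/2}\iint\rho(x,y;s)\,p_h(z-y)\,\sigma_h^2(y,z)\,\rho(z,x';\beta-h-s)\,\ud y\,\ud z .
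\]

Let $\sigma_{h,\alpha}^2$ be the variance of the action of the pair $\alpha$ alone. Brownian scaling gives
\begin{equation}
\label{eq:scale}
h^{-5/2}\int p_h(z-y)\,\sigma^2_{h,\alpha}(y,z)\,\ud z=q_\alpha^2\mu_\alpha h^{-3/2}\,\psi\left(\sqrt{\mu_\alpha/h}\;\br_\alpha(y)\right),
\end{equation}
where, for a standard three dimensional Brownian motion $B_u$,
\[
\psi(\br)=\E\,\mathrm{Var}\left(\left.\int_0^1\frac{\ud u}{|\br+B_u|}\,\right|\,B_1\right).
\]
Appendix~B shows that $\psi(\br)\le C\min(1,|\br|^{-4})$ and that $\int\psi=2C_0$, where
\begin{equation}
\label{eq:C0}
C_0=2\sqrt{2\pi}\left[\frac{26}{45}-\frac{\sqrt2}{3}\ln\left(1+\sqrt2\right)\right]\approx0.814 .
\end{equation}
The integral of the right-hand side of Eq.~(\ref{eq:scale}) over $\br_\alpha$ is then $2C_0q_\alpha^2/\sqrt{\mu_\alpha}$, for every $h$. As $h\to0$, this weight concentrates at $\br_\alpha=0$.

\begin{theorem}
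For a Coulomb system, let $x$ and $x'$ be configurations at which no $\br_\alpha$ vanishes. Then
\[
\lim_{n\to\infty}\left(\frac{n+1}{\beta}\right)^{3/2}\left[\rho(x,x';\beta)-\rho_n^{PA}(x,x';\beta)\right]
=C_0\sum_\alpha\frac{q_\alpha^2}{\sqrt{\mu_\alpha}}\int_0^\beta\left\langle x\left|e^{-sH}\delta(\br_\alpha)\,e^{-(\beta-s)H}\right|x'\right\rangle\ud s .
\]
The limit is finite and strictly positive.
\end{theorem}

\emph{Proof.} We first show that $I_h(s)$ is bounded uniformly in $h$ and $s$. By symmetry we may suppose that $s\le(\beta-h)/2$, so that the last factor $\rho$ in $I_h$ is bounded. We have $\sigma_h^2\le C\sum_\alpha\sigma_{h,\alpha}^2$. By Eq.~(\ref{eq:gauss}), it is then enough to bound the average of the function (\ref{eq:scale}) against $p_s(y-x)$. Where $|\br_\alpha(y)|\ge|\br_\alpha(x)|/2$, this function is $\mathcal{O}(\sqrt h)$. On the remaining region, the Gaussian density of $\br_\alpha(y)$ is bounded uniformly in $s$, and the function has a bounded integral. This proves the uniform bound.

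Next let $h\to0$ and $jh\to s\in(0,\beta)$. Expand $\sigma_h^2$ into the variances and covariances of the pair actions. For $\alpha\ne\alpha'$, we apply the Cauchy-Schwarz inequality to the covariance and then to the integral over $z$. By Eq.~(\ref{eq:scale}) and the decay of $\psi$, the contribution to $I_h(jh)$ is at most
\[
C\sqrt h\int p_{jh}(y-x)\,|\br_\alpha(y)|^{-2}\,|\br_{\alpha'}(y)|^{-2}\,\ud y=\mathcal{O}(\sqrt h).
\]
The integral is bounded because $|\br|^{-2}$ is locally integrable in $\R^3$, and because the two separations are either independent coordinates or differ by a nonzero constant vector.

In the term containing $\sigma^2_{h,\alpha}$, change variables to $\sqrt{\mu_\alpha/h}\,\br_\alpha(y)$, to $(z-y)/\sqrt h$, and to the components of $y$ along the plane $\br_\alpha=0$. The measure $h^{-5/2}p_h\sigma_{h,\alpha}^2\,\ud y\,\ud z$ becomes independent of $h$, and it has finite mass in the first two variables. The two factors $\rho$ are continuous, and their product is bounded by a fixed Gaussian in the third variable. By dominated convergence, the term tends to
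\[
\frac{2C_0q_\alpha^2}{\sqrt{\mu_\alpha}}\int\rho(x,y;s)\,\delta[\br_\alpha(y)]\,\rho(y,x';\beta-s)\,\ud y .
\]
Bounded convergence in Eq.~(\ref{eq:sum}) now gives the formula. The limit is finite by the uniform bound, and it is positive because $\rho$ is. $\quad\Box$

\section{Summary and Discussion}

We have compared two ways of composing the partial averaging short-time approximation. The Trotter product has the error $1/n^2$ of Eq.~(\ref{eq:PD}) for smooth potentials. For Coulomb systems, Theorem~5 shows that the error is of order $1/n^{3/2}$, with the contact density taking the place of $|\nabla V|^2$ in the constant. The random-node series uses the same averaged action together with its gradient. Its error is $\mathcal{O}(C^n/(3n)!)$ for Lipschitz potentials, $\mathcal{O}(C^n/(2n)!)$ for the harmonic oscillator and for bounded potentials, and $\mathcal{O}(C^n/n!)$ for Coulomb systems. For a fixed Coulomb system at a fixed temperature, a systematic error $\epsilon$ requires of the order of $\epsilon^{-2/3}$ equally spaced nodes, but only $\mathcal{O}[\log(1/\epsilon)/\log\log(1/\epsilon)]$ random ones.

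The positivity of the series comes from the martingale structure of partial averaging. The conditional mean of the action has no drift, so the only correction to its exponential is the quadratic variation. This correction is nonnegative whatever the sign and the smoothness of $V$. No upper bound on the potential and no subdivision of configuration space is needed.

These results have some limits. Like every partial averaging method, the RN method needs the Gaussian transform of $V$, so it is not a direct method in the sense of Ref.~\onlinecite{Pre04}. The one dimensional integrals (\ref{eq:aP}) and (\ref{eq:G}) are elementary for polynomials, but require quadrature for Coulomb potentials, and we have treated them as exact. The constant $8\pi Q^2$ grows with the number of pairs and has not been optimized. Lastly, our theorems concern the systematic error. We have not studied the statistical efficiency of algorithms that insert and remove nodes, and we report no simulations. The signs due to fermionic exchange are not affected by the construction.

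\appendix
\section{}

In this appendix we prove Lemma~1. Fix $x$, $z$, and $t$. The bridge satisfies $\ud X_s=(z-X_s)(t-s)^{-1}\ud s+\ud B_s$, where $B$ is a Brownian motion for the filtration $\mathcal F_s$. Whenever $\int_0^t|V(X_r)|\,\ud r$ has a finite mean, the Markov property gives $M_s=A_s+a(X_s,z;t-s)$ almost surely for each $s<t$.

Let $V$ first be smooth with compact support. Then $a$ is smooth for positive times, it tends to zero with the time, and its gradient in the first argument is the bounded function $G$. Apply It\^o's formula to $M$. The part of bounded variation must vanish because $M$ is a martingale, so that
\begin{equation}
\label{eq:A1}
M_s=M_0+\int_0^sG(X_r,z;t-r)\cdot\ud B_r .
\end{equation}

For general $V$, we introduce a norm that controls both $A_t$ and $G$. The variable $X_r$ has mean $y_r=x+(z-x)r/t$ and variance $v_r=r(1-r/t)$ per component. Put
\[
\|V\|=\int_0^t\overline{|V|}_{2v_r}(y_r)\,\ud r .
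\]
This is the $L^1$ norm of $V$ for a finite measure on $\R^d$. For $r\le t/2$ we have $r\le2v_r\le2r$ and $|y-y_r|^2\ge\frac12|y-x|^2-|y_r-x|^2$. Hence $p_{2v_r}(y-y_r)\le Cp_{4r}(y-x)$, where $C$ now depends on $x$, $z$, and $t$. The range $r\ge t/2$ is symmetric. By Eq.~(\ref{eq:loc}), the norm of an admissible potential is finite. From $p_v\le2^{d/2}p_{2v}$ we obtain
\begin{equation}
\label{eq:A2}
\E^t_{x,z}\int_0^t|V(X_r)|\,\ud r\le2^{d/2}\|V\|,
\end{equation}
and so $a$ is finite.

For $s<r<t$, let $Y_{s,r}$ be the conditional mean of $X_r$ given $X_s$, and let $v=(r-s)(t-r)/(t-s)$ be the conditional variance. Equation~(\ref{eq:G}) becomes
\[
G(X_s,z;t-s)=\int_s^t\frac{t-r}{t-s}\,\nabla\overline V_v(Y_{s,r})\,\ud r .
\]
Since $|\nabla p_v|\le Cv^{-1/2}p_{2v}$, the modulus of the integrand is at most $C(r-s)^{-1/2}\,\overline{|V|}_{2v}(Y_{s,r})$. The variable $Y_{s,r}$ is Gaussian with mean $y_r$ and variance $v_r-v$. Therefore
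\[
\E^t_{x,z}\,\overline{|V|}_{2v}(Y_{s,r})=\overline{|V|}_{v_r+v}(y_r)\le2^{d/2}\,\overline{|V|}_{2v_r}(y_r).
\]
Integration over $0<s<r<t$ shows that the integral defining $G$ converges absolutely almost everywhere, and that
\begin{equation}
\label{eq:A3}
\E^t_{x,z}\int_0^t|G(X_s,z;t-s)|\,\ud s\le C\sqrt t\,\|V\| .
\end{equation}

Choose smooth, compactly supported $V_k$ with $\|V-V_k\|\to0$. Let $M^k$ and $G^k$ be the corresponding processes. By Eq.~(\ref{eq:A2}) and Doob's maximal inequality, $\sup_s|M^k_s-M_s|\to0$ in probability. Hence $M$ has a continuous version. A sequence of continuous local martingales starting at zero tends to zero uniformly in probability if and only if its quadratic variations tend to zero in probability (Ref.~\onlinecite{Kal02}, Chap.~17). Thus $\langle M^k-M\rangle_t\to0$ in probability.

The square root of the quadratic variation obeys the triangle inequality. By Eq.~(\ref{eq:A1}), it follows that $G^k$ is a Cauchy sequence in $L^2(0,t)$, in probability, and that $\int_0^s|G^k|^2\,\ud r\to\langle M\rangle_s$. Equation~(\ref{eq:A3}), applied to $V-V_k$, identifies the limit of $G^k$ with $G$. This proves the lemma.

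\section{}

Here we establish the properties of $\psi$ used in Section~IV. The function is bounded by Eq.~(\ref{eq:khas}). A mean conditional variance does not exceed the mean square deviation from any constant, so
\[
\psi(\br)\le\int_0^1\E\left(\frac1{|\br+B_u|}-\frac1{|\br|}\right)^2\ud u\le\frac1{|\br|^2}\int_0^1\E\,\frac{|B_u|^2}{|\br+B_u|^2}\,\ud u .
\]
The region $|\br+B_u|\ge|\br|/2$ contributes at most $12|\br|^{-2}$ to the last expectation. In the complementary region $|B_u|\ge|\br|/2$, and for $u\le1$ we have $|y|^2p_u(y)\le C|y|^{-3}$. The integral of $|\br+y|^{-2}$ over that region is $2\pi|\br|$, so it too contributes at most $C|\br|^{-2}$. Hence $\psi(\br)\le C|\br|^{-4}$.

To evaluate $\int\psi$, put $f_\xi(\br)=|\br+\xi|^{-1}$. Plancherel's theorem gives
\[
\int(f_\xi-f_\zeta)^2\,\ud\br=16\int_0^\infty\left(1-\frac{\sin k|\xi-\zeta|}{k|\xi-\zeta|}\right)\frac{\ud k}{k^2}=4\pi|\xi-\zeta| .
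\]
By polarization,
\[
\int(f_\xi-f_{\xi'})(f_\zeta-f_{\zeta'})\,\ud\br=2\pi\left(|\xi-\zeta'|+|\xi'-\zeta|-|\xi-\zeta|-|\xi'-\zeta'|\right).
\]
Let $B$ and $B'$ be Brownian motions that share the end point $B_1=B_1'$ and are independent given that point. Then
\[
\psi=\frac12\,\E\left[\int_0^1\left(f_{B_u}-f_{B_u'}\right)\ud u\right]^2 .
\]
The components of $B_u-B_v'$ have variance $u+v-2uv$, and those of $B_u-B_v$ have variance $|u-v|$. A centered Gaussian vector in $\R^3$ with independent components of variance $s$ has mean length $\sqrt{8s/\pi}$. Therefore
\begin{equation}
\label{eq:B1}
\int\psi\,\ud\br=4\sqrt{2\pi}\int_0^1\!\!\int_0^1\left(\sqrt{u+v-2uv}-\sqrt{|u-v|}\right)\ud u\,\ud v .
\end{equation}

The second square root integrates to $8/15$. For the first, we integrate over $v$ and then set $u=\sin^2\varphi$ and $w=\sin\varphi+\cos\varphi$:
\[
\frac23\int_0^1\frac{(1-u)^{3/2}-u^{3/2}}{1-2u}\,\ud u=\frac13\int_0^{\pi/2}\left(w^3-\frac1w\right)\ud\varphi=\frac{10}{9}-\frac{\sqrt2}{3}\ln\left(1+\sqrt2\right).
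\]
Since $10/9-8/15=26/45$, Eq.~(\ref{eq:B1}) equals $2C_0$, with $C_0$ given by Eq.~(\ref{eq:C0}).

\begin{thebibliography}{99}
\bibitem{Fey48} R. P. Feynman, Rev. Mod. Phys. \textbf{20}, 367 (1948).
\bibitem{Kac51} M. Kac, in \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability} (University of California Press, Berkeley, 1951), p.~189.
\bibitem{Dol85} J. D. Doll, R. D. Coalson, and D. L. Freeman, Phys. Rev. Lett. \textbf{55}, 1 (1985).
\bibitem{Pre03a} C. Predescu, J. Math. Phys. \textbf{44}, 1226 (2003); arXiv:math-ph/0209058.
\bibitem{PD03} C. Predescu and J. D. Doll, Phys. Rev. E \textbf{67}, 026124 (2003); arXiv:cond-mat/0212219.
\bibitem{PDF03} C. Predescu, J. D. Doll, and D. L. Freeman, \emph{Asymptotic convergence of the partial averaging technique}, arXiv:cond-mat/0301525.
\bibitem{Pre04} C. Predescu, Phys. Rev. E \textbf{69}, 056701 (2004); arXiv:math-ph/0306012.
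\bibitem{Tak84} M. Takahashi and M. Imada, J. Phys. Soc. Jpn. \textbf{53}, 3765 (1984).
\bibitem{Chi97} S. A. Chin, Phys. Lett. A \textbf{226}, 344 (1997).
\bibitem{Bog05} A. Bogojevi\'c, A. Bala\v{z}, and A. Beli\'c, Phys. Rev. Lett. \textbf{94}, 180403 (2005).
\bibitem{Kun10} S. D. Kunikeev, D. L. Freeman, and J. D. Doll, \emph{Convergence characteristics of the cumulant expansion for Fourier path integrals}, arXiv:1006.1641.
\bibitem{Kel63} G. Kelbg, Ann. Phys. (Leipzig) \textbf{12}, 219 (1963).
\bibitem{Fil04} A. V. Filinov, V. O. Golubnychiy, M. Bonitz, W. Ebeling, and J. W. Dufty, Phys. Rev. E \textbf{70}, 046411 (2004); arXiv:cond-mat/0310665.
\bibitem{Cep95} D. M. Ceperley, Rev. Mod. Phys. \textbf{67}, 279 (1995).
\bibitem{Boh23} M. B\"ohme, Z. A. Moldabekov, J. Vorberger, and T. Dornheim, Phys. Rev. E \textbf{107}, 015206 (2023); arXiv:2207.14716.
\bibitem{Wag88} W. Wagner, J. Comput. Phys. \textbf{79}, 336 (1988).
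\bibitem{Fea08} P. Fearnhead, O. Papaspiliopoulos, and G. O. Roberts, J. R. Stat. Soc. B \textbf{70}, 755 (2008); arXiv:0710.4245.
\bibitem{Kal74} M. H. Kalos, D. Levesque, and L. Verlet, Phys. Rev. A \textbf{9}, 2178 (1974).
\bibitem{Cep83} D. Ceperley, J. Comput. Phys. \textbf{51}, 404 (1983).
\bibitem{Fri64} A. Friedman, \emph{Partial Differential Equations of Parabolic Type} (Prentice-Hall, Englewood Cliffs, 1964), Chap.~1.
\bibitem{Bal15} V. Bally and A. Kohatsu-Higa, Ann. Appl. Probab. \textbf{25}, 3095 (2015).
\bibitem{Sim82} B. Simon, Bull. Am. Math. Soc. \textbf{7}, 447 (1982).
\bibitem{Bro00} K. Broderix, D. Hundertmark, and H. Leschke, Rev. Math. Phys. \textbf{12}, 181 (2000).
\bibitem{Kol01} J. S. Kole and H. De Raedt, Phys. Rev. E \textbf{64}, 016704 (2001).
\bibitem{Bog12} K. Bogdan, T. Jakubowski, and S. Sydor, \emph{Estimates of perturbation series for kernels}, arXiv:1201.4538.
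\bibitem{Kha59} R. Z. Khas'minskii, Theory Probab. Appl. \textbf{4}, 309 (1959).
\bibitem{Kal02} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed. (Springer, New York, 2002).
\end{thebibliography}

\end{document}
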